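\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\as}{\alpha_s}
\newcommand{\ab}{\bar\alpha}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\begin{center}
{\large\bf Exact variance of $\as(M_Z)$ in a global parton fit\\ using mirror replicas}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript

\vspace{0.6cm}
{\bf\large Abstract:}
\end{center}
We sharpen the uncertainty on the strong coupling extracted from a global Monte Carlo parton fit. We show that if data replicas are fitted in mirror pairs with independent random seeds, minus the covariance of the two results is an exactly unbiased estimator of the variance of the central value of $\as$. This holds for Gaussian data and any fitting algorithm, including positivity constraints and cross-validation. The estimator is the only one with this property, and it never exceeds the replica variance which is currently quoted. We compute the excess of the latter, and give a sharp lower bound on the part due to the random choice of training data. Applied to the published closure test of the NNPDF4.0 determination, our result implies a reduction of the uncertainty in that test from $0.00039$ to $0.00028\pm0.00003$. We perform no new fit: for real data the corresponding reduction, from $0.0007$ to $0.0005$, remains an extrapolation.

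\clearpage

The NNPDF Collaboration showed in Ref.~\cite{nn21} that a global fit of parton distributions (PDFs) determines the strong coupling with remarkable precision. From the $\chi^2$ parabola of the central PDFs they found at NNLO $\as(M_Z)=0.1173\pm0.0007^{\rm stat}\pm0.0001^{\rm proc}$, with a further $0.0009$ from higher orders. Their later work takes the uncertainty from the spread of the Monte Carlo replicas instead, through either the correlated replica method (CRM)~\cite{nn31} or the theory covariance method (TCM)~\cite{tcm,nn40,top}. The current result~\cite{nn40}, at approximate N$^3$LO with QED corrections, is
\be
\as(M_Z)=0.1194^{+0.0007}_{-0.0014}.
\label{eq:current}
\ee
Here $0.0007$ is the uncertainty from the data and missing higher orders, and the shift found on removing positivity constraints has been added linearly on the lower side.

All these prescriptions rest on linear error propagation, whereas a neural network fit is both nonlinear and random. Nonlinearity is known to distort the replica distribution~\cite{cmmm}, and the spread also contains the noise of the minimizer~\cite{nn31}. Indeed, in the closure tests of Ref.~\cite{nn40} the TCM result misses the truth by only $0.7$--$0.8$ of its quoted uncertainty. Such a test, however, needs an assumed truth and about a hundred complete fits, and it cannot be run on real data.

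Our aim is to obtain the variance of $\as$ without any linear approximation, from a single fit to the actual data. We will derive an exact estimator for it, prove that it improves on the CRM and TCM uncertainties, and quantify the gain using published closure tests. We will then extend it to theoretical uncertainties and to the positivity bias. The improvement concerns the uncertainty only. We have run no fits, and we give no new central value.

We first state our assumptions. The data are $D=\mu+\epsilon$, where $\mu$ is unknown and $\epsilon$ is a centered Gaussian vector with a fixed, known, nonsingular covariance matrix $C$. A data replica is $D+\eta$, with $\eta$ an independent copy of $\epsilon$. A seed $\omega$, independent of both, collects all other random choices, such as initial weights and the set of training points. The fit to one replica returns a number $A(D+\eta,\omega)$; in the CRM this is the best-fit $\as$ of that replica. We require only that $A$ have a finite second moment for every $\mu$. It need not be smooth or minimize anything.\footnote{Repeating a failed fit with a fresh seed can be included in $A$. Discarding data replicas according to the outcome of the fit cannot. When using published numbers we neglect the effect of the outlier filter of Ref.~\cite{nn40}.}

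We denote by $\langle\cdot\rangle$, $\var$ and $\cov$ statistics over $\eta$ and $\omega$ at fixed $D$, while $\E$ and $\Var$ also include the average over $D$. The central value, the replica variance, and the true variance of the central value are
\be
\ab(D)=\langle A\rangle,\qquad s^2(D)=\var A,\qquad V=\Var\ab .
\ee
The mean squared error of $\ab$ is $V+b^2$, where $b$ is its bias. Present practice is to quote $s^2$ in place of $V$.

Now fit each fluctuation together with its mirror image, using independent seeds $\omega^+$ and $\omega^-$, and define
\be
A^\pm=A(D\pm\eta,\omega^\pm),\qquad v(D)=-\cov(A^+,A^-).
\label{eq:def}
\ee
Each member of the pair is an ordinary replica, so $\ab$ and $s^2$ are unchanged. Our central result is that
\be
\E\,v=V\quad\text{for every }\mu,\qquad\qquad v\le s^2\quad\text{for every }D .
\label{eq:main}
\ee

To prove the first statement, note that $\epsilon+\eta$ and $\epsilon-\eta$ are jointly Gaussian with cross-covariance $C-C=0$, and so are independent. Once the fluctuation of the data is included, $A^+$ and $A^-$ are therefore independent, and each has mean $\E\ab$. Hence
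\be
\E\,v=\E\left[\ab^2-\langle A^+A^-\rangle\right]=\E\,\ab^2-(\E\ab)^2=V .
\label{eq:proof}
\ee
The second statement follows from
\be
s^2-v=\tfrac12\var(A^++A^-)\ge0 .
\label{eq:gap}
\ee
No other function of the data is unbiased for $V$ at every $\mu$. Indeed, the difference $g(D)$ of two such functions has zero mean for all $\mu$. The Laplace transform of $g(D)\exp(-D^TC^{-1}D/2)$ then vanishes identically, so $g=0$ almost everywhere.

Mirror, or antithetic, sampling is an old way of accelerating Monte Carlo averages~\cite{hm}. The independence of $D+\eta$ and $D-\eta$ has been used for inference after model selection~\cite{fission} and for estimating prediction errors~\cite{cb,acv}. Variances have also been obtained by extrapolating in the size of the added noise~\cite{simex}. The closest estimator of $V$ known to us is the infinitesimal jackknife for bootstrap averages~\cite{efron,whe}, which here amounts to $(\nabla\ab)^TC\,\nabla\ab$ and is exact only for linear $\ab$. To our knowledge Eq.~(\ref{eq:main}) is new.

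In practice one has $N_p$ pairs, that is $N_{\rm rep}=2N_p$ replicas. Let $\hat v$ be minus the sample covariance of $A^+$ and $A^-$, and $\hat s^2$ the average of their sample variances, all with denominator $N_p-1$. These are unbiased for $v$ and $s^2$, and they also satisfy Eq.~(\ref{eq:gap}). At fixed $D$ the mean of all replicas has variance $\var(A^++A^-)/4N_p=(s^2-v)/N_{\rm rep}$. The statistical and procedural uncertainties are thus
\be
(\sigma^{\rm stat})^2=\hat v,\qquad (\sigma^{\rm proc})^2=\frac{\hat s^2-\hat v}{N_{\rm rep}},
\ee
and their sum is exactly unbiased for the variance of the sample mean for any $N_p\ge2$. The procedural term is below the usual $s^2/N_{\rm rep}$ on average whenever $v>0$. The price is a somewhat noisier error estimate. For Gaussian pairs $\hat v$ has variance $(s^4+v^2)/(N_p-1)$, so with $N_{\rm rep}=550$ and $v=s^2/2$ one knows $\sigma^{\rm stat}$ to $7\%$.

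The result extends to the TCM. There the prediction is linearized in $\lambda=\as-\as^0$, which is given a Gaussian prior of width $\Delta$; we hold this prior fixed. Thus $D=\mu_0+y$, where $y=\lambda\beta+\epsilon$ has covariance $C_S=C+\Delta^2\beta\beta^T$, and replicas are generated with $C_S$. If $T$ is the vector of predictions fitted to a replica, the TCM gives~\cite{nn40}
\be
\as^{\rm TCM}=\as^0+\gamma^T(D-\langle T\rangle),\qquad
\sigma^2_{\rm TCM}=Z+\var(\gamma^TT),
\ee
with $\gamma=\Delta^2C_S^{-1}\beta$ and $Z=\Delta^2-\gamma^TC_S\gamma$. The error is
\be
\as^{\rm TCM}-\as=(\gamma^Ty-\lambda)-\gamma^T(\langle T\rangle-\mu_0).
\ee
The first term has variance $Z$, and its covariance with $y$ is $C_S\gamma-\Delta^2\beta=0$. It is therefore independent of $y$, and so of the second term. Applying Eq.~(\ref{eq:main}) to $A=\gamma^TT$, with $C$ replaced by $C_S$, we conclude that
\be
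\sigma^2_{\rm mirror}=Z-\cov(\gamma^TT^+,\gamma^TT^-)\le\sigma^2_{\rm TCM}
\label{eq:tcm}
\ee
is exactly unbiased for the variance of the error, taken over the data and the prior.

It is natural to ask where the excess of $s^2$ over $v$ comes from. Let $x=\epsilon+\eta$, let $a(x)$ be the average of $A(\mu+x,\omega)$ over seeds, and let $\sigma^2_{\rm seed}=\E(A-a)^2$. Expand $a=\sum_{n\ge0}a_n$, where $a_n$ is a combination of Hermite polynomials of total degree $n$ in the standard Gaussian vector $z=(2C)^{-1/2}x$. We have $z=(z_1+z_2)/\sqrt2$, with $z_1=C^{-1/2}\epsilon$ and $z_2=C^{-1/2}\eta$. The replica average of the Hermite generating function is
\be
\left\langle e^{t\cdot z-t^2/2}\right\rangle=e^{t\cdot z_1/\sqrt2-t^2/4},
\ee
which is the generating function for $z_1$ at argument $t/\sqrt2$. So $\langle a_n(z)\rangle=2^{-n/2}a_n(z_1)$, and by orthogonality
\be
V=\sum_{n\ge1}V_n,\qquad V_n=2^{-n}\,\E\,a_n^2 .
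\ee
The total variance of $A$ equals both $V+\E s^2$ and $\sum_{n\ge1}2^nV_n+\sigma^2_{\rm seed}$. It follows that
\be
\E\,s^2=V+\nu+\sigma^2_{\rm seed},\qquad \nu=\sum_{n\ge2}(2^n-2)V_n\ge2(V-V_1).
\label{eq:excess}
\ee
The replica spread thus counts every nonlinear contribution to $V$ at least three times. It also includes all the seed noise, which averages out of the central value. It is unbiased only if the fit is linear and independent of the seed; in every other case $v$ is strictly smaller on average. A related damping of nonlinear terms by bootstrap averaging was studied in Ref.~\cite{buja}, and the effect of initialization on linearized PDF training in Ref.~\cite{ntk1}.

Part of $\sigma^2_{\rm seed}$ cannot be removed by better minimization, because each replica is trained on a different random subset $I$ of the data. Suppose each point belongs to $I$ with probability $f$, with $0<f<1$. Define the mean response of the fit for a given training set, and its average over training sets, by
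\be
w_I=(2C)^{-1}\,\E[xA\,|\,I],\qquad w=\E\,w_I .
\ee
For a smooth fit $w_I$ is the mean gradient of $A$. We have $a_1=w^Tx$, so $V_1=w^TCw$. At fixed $I$, the orthogonal projection of $A-a$ on linear functions of $x$ is $(w_I-w)^Tx$. Let $U$ be any nonnegative diagonal matrix such that $C-U$ is positive semidefinite, for instance that of the uncorrelated uncertainties. Since a projection cannot increase the norm,
\be
\sigma^2_{\rm seed}\ge2\,\E\left[(w_I-w)^TC(w_I-w)\right]\ge2\sum_iU_{ii}\Var(w_{I,i}).
\label{eq:bessel}
\ee
Let $w_i^{\rm tr}$ and $w_i^{\rm val}$ be the averages of $w_{I,i}$ over the splits in which point $i$ is used for training and for validation, so that $w_i=fw_i^{\rm tr}+(1-f)w_i^{\rm val}$. A variance is at least as large as that of a conditional mean, hence
\be
\Var(w_{I,i})\ge f(1-f)\left(w_i^{\rm tr}-w_i^{\rm val}\right)^2=\frac{1-f}{f}\left(w_i-w_i^{\rm val}\right)^2 .
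\label{eq:split}
\ee
Inserting Eqs.~(\ref{eq:bessel}) and (\ref{eq:split}) in Eq.~(\ref{eq:excess}) we get, for any algorithm,
\be
\E\,s^2-V\ge2(V-V_1)+2\,\frac{1-f}{f}\sum_iU_{ii}\left(w_i-w_i^{\rm val}\right)^2 .
\label{eq:cvgen}
\ee

This bound becomes a pure number under two further conditions. The first is that the data are split in a basis where $C$ is diagonal (such a basis is used for the fit in Ref.~\cite{ntk2}), so that we may take $U=C$. The second is that $w^{\rm val}=0$, as happens if the result does not depend on the validation points. The sum in Eq.~(\ref{eq:cvgen}) is then $V_1$, and for $f\ge1/2$ we find
\be
V\le\frac{f}{2-f}\;\E\,s^2 .
\label{eq:cv}
\ee
The constant cannot be improved. If $A$ is the average of a random subset of $fN$ out of $N$ independent unit-variance measurements of one quantity, then $V=1/N$ and $\Var A=2/(fN)$, so $\E s^2=(2/f-1)/N$. For the NNPDF4.0 training fraction $f=3/4$~\cite{pdf40}, Eq.~(\ref{eq:cv}) limits the true standard deviation to $\sqrt{3/5}=0.77$ of the root mean square replica spread. The actual NNPDF4.0 fit splits correlated data and uses the validation points for stopping, so for it $0.77$ is only a benchmark. Equations~(\ref{eq:main}), (\ref{eq:excess}) and (\ref{eq:cvgen}) need neither condition.

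A smaller variance is useful only if it still defines a confidence interval. This is not automatic: for a strongly nonlinear fit $v$ can even be negative. The relevant parameter is $\nu$, and it can be measured. Refit $D+\eta$ with a third seed, and let $c$ be the covariance of the result with $A^+$. Then $c=\var a$, so $\E c=\E s^2-\sigma^2_{\rm seed}$ and $\E(c-v)=\nu$.

To see that $\nu$ controls the interval, write $a=a_0+w^Tx+r(x)$, $r^\pm=r(\epsilon\pm\eta)$, and $u=\var r^+$. The argument leading to Eq.~(\ref{eq:excess}) gives $\E u=\sum_{n\ge2}(2^n-1)V_n\le3\nu/2$. Because the seeds are independent and $\eta$ is symmetric,
\be
v=V_1+2\cov(w^T\eta,r^+)-\cov(r^+,r^-),
\ee
so $|v-V_1|\le2\sqrt{V_1u}+u$ by the Cauchy--Schwarz inequality. We thus have
\be
\E|v-V_1|\le\sqrt{6\nu V_1}+\tfrac32\nu,\qquad
\E\left(\ab-\E\ab-w^T\epsilon\right)^2=V-V_1\le\tfrac12\nu .
\ee
Since $w^T\epsilon$ is Gaussian with variance $V_1$, the pull $(\ab-\E\ab)/\sqrt v$ tends to a unit Gaussian as $\nu/V\to0$, however large the seed noise.

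\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c||c|c|c||c|c|}
\hline
Method & Positivity & $N_r$ & $10^4\,b$ & $10^4\,\sigma$ & $R_{\rm bv}$ & $\rho$ & $10^4\rho\sigma$\\
\hline
TCM & yes & 100 & $1.32$ & $3.9$ & $0.80\pm0.06$ & $0.72\pm0.07$ & $2.8$\\
TCM & no & 100 & $-0.16$ & $4.1$ & $0.71\pm0.05$ & $0.71\pm0.05$ & $2.9$\\
CRM & yes & 25 & $1.52$ & $3.5$ & $0.97\pm0.11$ & $0.87\pm0.12$ & $3.0$\\
CRM & no & 25 & $0.29$ & $3.85$ & $0.80\pm0.09$ & $0.80\pm0.09$ & $3.1$\\
\hline
\end{tabular}
\end{center}
\caption{\small The bias $b$, quoted uncertainty $\sigma$ and ratio $R_{\rm bv}$ in the closure tests with fixed covariance matrix of Ref.~\cite{nn40}, Table~3.1. Here $\sigma$ is $\sqrt{N_r}$ times the tabulated uncertainty on the mean. The last two columns follow from Eq.~(\ref{eq:rho}), with only the uncertainty on $R_{\rm bv}$ propagated.\label{tab:closure}}
\end{table}

The size of the gain in a realistic fit can be read from the closure tests of Ref.~\cite{nn40}. There $\as$ was extracted from $N_r$ synthetic datasets with true value $0.118$, and the root mean square ratio $R_{\rm bv}$ of the error to the quoted uncertainty $\sigma$ was recorded. Neglecting the variation of $\sigma$ between datasets, the true standard deviation is $\rho\sigma$, where
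\be
\rho^2=R_{\rm bv}^2-b^2/\sigma^2 .
\label{eq:rho}
\ee
The results are given in Table~\ref{tab:closure}. By Eqs.~(\ref{eq:main}) and (\ref{eq:tcm}), $(\rho\sigma)^2$ is the variance that mirror replicas would return on average in these tests.\footnote{The tests keep the true $\as$ fixed, while Eq.~(\ref{eq:tcm}) averages over the prior. For a linear least-squares fit the two variances differ by a fraction $\sigma^2/\Delta^2$, about $4\%$ for $\Delta=0.002$. Ref.~\cite{nn40} also finds no visible effect on widening the prior. We neglect this difference.} For the TCM with positivity the uncertainty therefore changes as
\be
0.00039\;\longrightarrow\;0.00028\pm0.00003 .
\label{eq:gain}
\ee
The variance is nearly halved; for Gaussian scatter and no bias, the quoted interval would have $83\%$ rather than $68\%$ coverage. The CRM results point the same way, with less significance. All four ratios are close to the benchmark $0.77$, which suggests, without proving, that the random split causes much of the excess.

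We next consider theoretical uncertainties. When missing higher orders are included, $C=C_{\rm exp}+C_{\rm th}$, and correspondingly $\epsilon=\epsilon_e+\epsilon_t$ and $\eta=\eta_e+\eta_t$. The two sources can be separated by mirroring only the experimental fluctuation. Fit $D+\eta_e+\eta_t$ and $D-\eta_e+\eta_t'$, with $\eta_t'$ and the second seed drawn independently, and let $v_{\rm exp}$ be minus the covariance of the results. At fixed $\epsilon_t$ the two inputs are independent and identically distributed, so Eq.~(\ref{eq:proof}) applies. Together with the law of total variance, this gives
\be
\E[v_{\rm exp}\,|\,\epsilon_t]=\Var(\ab\,|\,\epsilon_t),\qquad
\E(v-v_{\rm exp})=\Var\left(\E[\ab\,|\,\epsilon_t]\right).
\ee
The first relation holds whatever the missing terms $\epsilon_t$ actually are. Only the second relies on $C_{\rm th}$ being a good model for them.

The bias from positivity can be treated in the same way. Suppose that the fit without positivity is unbiased, as Table~\ref{tab:closure} indicates, and run both fits on the same data replicas. The shift $\delta$ between their central values has mean $b$. It is itself a replica average, so it has a mirror estimator $v_\delta$ with $\E v_\delta=\Var\delta\ge0$. Hence $b^2=\E(\delta^2-v_\delta)$, and
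\be
\E(\ab-\as)^2=\E\left(v+\delta^2-v_\delta\right)\le\E\left(s^2+\delta^2\right).
\label{eq:mse}
\ee
For the TCM, $Z$ is added to $v$ and to $s^2$.

It is also instructive to return to the parabola of Ref.~\cite{nn21}, which was abandoned out of concern that it neglects the correlation of $\as$ with the PDFs and so underestimates the uncertainty~\cite{nn31,nn40}. In the linear regime this does not happen. Choose coordinates with $C=1$, and let the residual of the central prediction, after refitting the PDFs, be $Q(D-\as\beta)$ plus a constant vector. The condition $\Delta\chi^2=1$ gives $\sigma_{\rm par}^2=|Q\beta|^{-2}$, while the position of the minimum has variance
\be
\frac{|Q^TQ\beta|^2}{|Q\beta|^4}\le\|Q\|^2\,\sigma^2_{\rm par}.
\ee
For complete minimization $Q$ is an orthogonal projector, and the variance equals $\sigma^2_{\rm par}$, as is familiar for profile likelihoods. For gradient flow stopped at a fixed time, $Q=e^{-K}$ with $K$ positive semidefinite, so the variance is at most $\sigma^2_{\rm par}$. In view of Eq.~(\ref{eq:excess}), a replica spread larger than $\sigma_{\rm par}$ is thus not in itself evidence against the parabola.

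We finally come to the real data, Eq.~(\ref{eq:current}). What we have proved is that the mirror uncertainty cannot exceed the published $0.0007$, up to Monte Carlo fluctuations. With $\delta=0.0007$, Eq.~(\ref{eq:mse}) also gives $0.0010$ as a conservative estimate of the total root mean square error. This is close to the half-width of Eq.~(\ref{eq:current}), and it is not a confidence interval. To go further without a fit requires an assumption, because the closure tests contain no missing higher order uncertainties. If the ratio $\rho$ carries over, and the positivity shift is added as in Ref.~\cite{nn40}, one obtains
\be
\as(M_Z)=0.1194^{+0.0005}_{-0.0012}\qquad\text{(extrapolated)}.
\label{eq:extrap}
\ee
If only the absolute excess $(1-\rho^2)\sigma^2=(0.00027)^2$ carries over, $0.0007$ becomes about $0.00065$. Equation~(\ref{eq:extrap}) should therefore not be quoted as a measurement.

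Two limitations matter when comparing with other determinations. First, $v$ measures variance and not bias. The seed noise is sometimes kept as a proxy for the bias in quantities which the data do not constrain, such as PDFs in extrapolation regions, and there it should not be removed. For $\as$ the closure tests find no bias beyond that from positivity, though for a single assumed truth. Second, like Refs.~\cite{nn31,nn40} we take $C$ at face value. The larger uncertainties of MSHT, $0.1170\pm0.0016$~\cite{msht}, and of CT25, $0.1183^{+0.0023}_{-0.0020}$~\cite{ct}, allow for inconsistencies among datasets, which we do not address. Our correction is smaller than the differences between groups, and even Eq.~(\ref{eq:extrap}) is less precise overall than the lattice average $0.1183\pm0.0007$~\cite{flag}.

To conclude, mirror replicas give an exactly unbiased variance for $\as$ in a global Monte Carlo parton fit, with no assumption of linearity and no assumed truth. This variance is never larger than the one used in the most recent determinations, and in the published TCM closure test it is about half as large. The value for real data remains to be measured. This requires one further fit per existing replica, with the sign of its fluctuation reversed. The same construction applies to any other parameter extracted in this way, such as the top quark mass~\cite{top}.

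\end{document}
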